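\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{format=\textnormal}
\newlist{itemproof}{itemize}{1}
\setlist[itemproof]{label=\textbullet, wide=0pt}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\HRL}{\mathcal{HRL}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lra}{\Leftrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Join-Completions and Finite Embeddability via Quotients}
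\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two principal theorems of
Gil-F\'erez, Spada, Tsinakis, and Zhou on join-completions: the description
of the residuated join-completions of a partially ordered monoid, and the
finite embeddability property for Heyting residuated lattices. The second
proof uses no completion and no nucleus, and its construction also settles
the distributive and involutive cases.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note simplifies the proofs of the main theorem of Gil-F\'erez, Spada,
Tsinakis, and Zhou~\cite{GSTZ} on join-completions and of its main
application, the finite embeddability property (FEP) for Heyting residuated
lattices. In both proofs the required algebra is a homomorphic image of an
algebra whose operations distribute over joins. Equations then pass to the
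image without verification, and residuals come from completeness or from
finiteness.

A \emph{join-completion} of a partially ordered set $\m P$ is a complete
lattice that contains $\m P$, with its given order, and consists of joins of
subsets of $P$. A \emph{Heyting residuated lattice} is an integral residuated
lattice in which the meet also has a residual $\to$. These algebras form a
variety $\HRL$.

The note is organized as follows. Section~\ref{s:prelim} fixes notation; in
particular, it places every join-completion of $\m P$ inside the lattice
$\Low(\m P)$ of order-ideals. Section~\ref{s:completions} proves the
structure theorem \cite[Theorem~3.5]{GSTZ}.

\begin{thm}[See Theorem~\ref{thm:completions}]\label{A}
For a join-completion $\m L$ of a partially ordered monoid $\m P$, the
following conditions are equivalent.
\begin{enumerate}[(i)]
\item The product of $\m P$ extends to a product that makes $\m L$ a
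residuated lattice.
\item $L$ contains the residuals $a\ld b$ and $b\rd a$ of $\Low(\m P)$
whenever $a\in P$ and $b\in L$.
\item $L$ is a nucleus-system of $\Low(\m P)$.
\item The closure operator $\gamma_L$ is a nucleus on $\Low(\m P)$.
\end{enumerate}
When they hold, the extension is unique, and the products, residuals, and
meets that exist in $\m P$ keep their values in $\m L$.
\end{thm}

The proof is a single cycle of four short computations, made directly from
the definitions. The passage between nuclei, nucleus-systems, and quotients
is standard quantale theory (see~\cite{Ros90}), so the gain here is one of
economy: the auxiliary results of~\cite{GSTZ} on join-extensions are not
needed, nor is an intermediate assertion that fails in general
(Remark~\ref{rem:cuts}).

The larger simplification comes in Section~\ref{s:fep}, which is independent
of Theorem~\ref{A} and proves \cite[Theorem~5.14, Corollary~5.15, and
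Theorem~5.16]{GSTZ}.

\begin{thm}[See Theorem~\ref{thm:hrl}]\label{B}
$\HRL$ has the FEP.
\end{thm}

\begin{cor}[See Corollary~\ref{cor:dirl}]
Distributive integral residuated lattices have the FEP.
\end{cor}

\begin{thm}[See Theorem~\ref{thm:inv}]\label{D}
Involutive integral residuated lattices have the FEP.
\end{thm}

The usual route to such results goes back to Blok and van
Alten~\cite{BvA02,BvA05}. One builds an algebra of closed sets, shows that
the closure operator is a nucleus, checks that the given partial algebra
embeds, and proves that there are finitely many closed sets. In~\cite{BvA05}
and~\cite{GSTZ}, the last step combines Higman's theorem~\cite{Hig52} with a
calculation of residuals in a free algebra. Nuclei also underlie Buszkowski's
work on distributive residuated algebras~\cite{Bus11} and the residuated
frames of Galatos and Jipsen~\cite{GJ17}, which cover the distributive and
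Heyting cases; see also~\cite{CG17}.

We instead take the $\{\land,\lor,\cdot\}$-algebra generated by the given
finite set and factor it by a syntactic congruence. Joins, meets, products,
and distributivity are preserved because the quotient map is a homomorphism.
Finiteness follows from one application of Higman's theorem, to pairs
consisting of a map and an argument, and no free algebra appears. Under the
hypotheses of Theorem~\ref{D} the analogous quotient is already involutive,
so the second nucleus used in~\cite{GSTZ} disappears as well.

The closest earlier work is that of Galatos and Hor\v{c}\'ik~\cite{GH13}, who
obtain the FEP for integral residuated lattices from representation theorems
for idempotent semirings, and of Hor\v{c}\'ik~\cite{Hor22}, who characterizes
the FEP for varieties axiomatized in $\{\lor,\cdot,\ut\}$ by means of regular
languages. The idea of approaching the FEP through recognizability in a
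residual-free reduct should be credited to them. Syntactic congruences of
idempotent semirings occur in~\cite{Pol01}, and the deduction of finite index
from a well-quasi-order in~\cite{EHR83}. Recovering residuals in a finite
reduct is the device of McKinsey and Tarski~\cite{MT46}, used for $k$-potent
residuated lattices in~\cite{BGS17}. Our contribution is the direct argument
of Subsections~\ref{ss:quotient} and~\ref{ss:fep}, in which the syntactic
quotient itself is the finite algebra, for all three varieties and with no
representation theorem. Its only nontrivial input is Higman's theorem, whose
proof we include.

\section{Preliminaries}\label{s:prelim}

This section collects the definitions and sets up the identifications under
which Theorem~\ref{A} is stated.

A \emph{partially ordered monoid} is a monoid $\pair{P,\cdot,\ut}$ with a
partial order that the product preserves in each argument. The
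\emph{residuals} $a\ld b$ and $b\rd a$ are the greatest $x$ with $ax\leq b$
and with $xa\leq b$, respectively, when these exist. A \emph{residuated
lattice} is a partially ordered monoid that is a lattice and has all
residuals. Thus
\begin{equation}\label{eq:res}
xy\leq z \quad\Lra\quad y\leq x\ld z \quad\Lra\quad x\leq z\rd y,
\end{equation}
and consequently the product distributes over all existing joins. Conversely,
a product on a complete lattice that distributes over arbitrary joins has
residuals, namely $x\ld z=\bigvee\{y\mid xy\leq z\}$ and its mirror image.

A residuated lattice is \emph{integral} if $\ut$ is its top element. An
element $d$ is \emph{cyclic} if $x\ld d=d\rd x$ for all $x$; we then write
$x'$ for this element. An \emph{involutive} residuated lattice has a
distinguished cyclic element $d$ such that $x''=x$ for all $x$.

Let $\m P$ be a partially ordered monoid, and let $\Low(\m P)$ be the set of
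its downward closed subsets, including $\emptyset$, ordered by inclusion. For
$X,Y\in\Low(\m P)$ put
\begin{gather*}
XY=\da\{pq\mid p\in X,\ q\in Y\},\\
X\ld Y=\{p\mid qp\in Y \text{ for all } q\in X\},\qquad
Y\rd X=\{p\mid pq\in Y \text{ for all } q\in X\}.
\end{gather*}
These operations satisfy~\eqref{eq:res}. The product has identity $\da\ut$,
and it is associative, both bracketings of $XYZ$ being
$\da\{pqr\mid p\in X,\ q\in Y,\ r\in Z\}$. Hence $\Low(\m P)$ is a residuated
lattice, in which joins are unions and $(\da p)(\da q)=\da(pq)$.

Given a join-completion $\m L$ of $\m P$, we identify $b\in L$ with
$\{p\in P\mid p\leq b\}$. Since $b$ is the join of this set, the order of
$\m L$ becomes inclusion, and $P\subseteq L\subseteq\Low(\m P)$, with $p$
identified with $\da p$. The meets of $\m L$ are intersections. The map
$\gamma=\gamma_L$ sending $X\in\Low(\m P)$ to its join in $\m L$ fixes $L$,
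carries unions to joins, and satisfies
\begin{equation}\label{eq:closure}
X\subseteq b\quad\Lra\quad\gamma(X)\subseteq b \qquad (b\in L).
\end{equation}
It is therefore the closure operator on $\Low(\m P)$ with image $L$. It is
called a \emph{nucleus} if $\gamma(X)\gamma(Y)\subseteq\gamma(XY)$ for all
$X,Y\in\Low(\m P)$. The set $L$ is called a \emph{nucleus-system} if it
contains $X\ld b$ and $b\rd X$ for all $X\in\Low(\m P)$ and $b\in L$.

\section{Residuated join-completions}\label{s:completions}

In this section products and residuals without subscripts are those of
$\Low(\m P)$. A product on $\m L$ is written $\circ$, and its left residual
$\ld_{\m L}$. Arguments for the right residual are symmetric and are omitted.

\begin{theorem}\label{thm:completions}
For a join-completion $\m L$ of a partially ordered monoid $\m P$, the
following conditions are equivalent.
\begin{enumerate}[(i)]
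\item The product of $\m P$ extends to a product that makes $\m L$ a
residuated lattice.
\item $a\ld b\in L$ and $b\rd a\in L$ whenever $a\in P$ and $b\in L$.
\item $L$ is a nucleus-system of $\Low(\m P)$.
\item $\gamma_L$ is a nucleus on $\Low(\m P)$.
\end{enumerate}
When they hold, the extension is unique, and the products, residuals, and
meets that exist in $\m P$ keep their values in $\m L$.
\end{theorem}

\begin{proof}\
\begin{itemproof}
\item[(i)${}\Ra{}$(ii):] For $a\in P$ and $b\in L$,
\begin{equation}\label{eq:agree}
a\ld b=\{p\in P\mid ap\leq b\}=\{p\in P\mid p\leq a\ld_{\m L}b\}
=a\ld_{\m L}b\in L.
\end{equation}

\item[(ii)${}\Ra{}$(iii):] We have $X\ld b=\bigcap_{a\in X}a\ld b$, and $L$
is closed under intersections.

\item[(iii)${}\Ra{}$(iv):] Let $b=\gamma(XY)$, so that $Y\subseteq X\ld b$.
As $X\ld b$ and $b\rd\gamma(Y)$ lie in $L$, alternate use
of~\eqref{eq:closure} and~\eqref{eq:res} gives
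\[
\gamma(Y)\subseteq X\ld b,\qquad X\subseteq b\rd\gamma(Y),\qquad
\gamma(X)\subseteq b\rd\gamma(Y),\qquad \gamma(X)\gamma(Y)\subseteq b.
\]

\item[(iv)${}\Ra{}$(i):] Define $x\circ y=\gamma(xy)$ on $L$; this extends
the product of $\m P$. From
$XY\subseteq\gamma(X)\gamma(Y)\subseteq\gamma(XY)$ we get
$\gamma(XY)=\gamma(X)\circ\gamma(Y)$. So $\gamma$ maps $\Low(\m P)$ onto
$\m L$ preserving products and arbitrary joins. Hence $\circ$ is associative,
has identity $\ut$, and distributes over arbitrary joins, and therefore it has
residuals.
\end{itemproof}
A product as in (i) distributes over joins, which forces
$x\circ y=\bigvee\{pq\mid p\in x,\ q\in y\}$. This proves uniqueness. If $c$
is the left residual of $b$ by $a$ in $\m P$, then $a\ld b=\da c$, so
$a\ld_{\m L}b=c$ by~\eqref{eq:agree}. If $c$ is the meet of $S$ in $\m P$,
then $\da c=\bigcap_{s\in S}\da s$, which is the meet of $S$ in $\m L$.
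\end{proof}

If $\m P$ is a meet-semilattice with a top element and its product is
$\land$, the formula for $\circ$ reads $x\circ y=\bigvee(x\cap y)=x\land y$.
Condition (i) then says that $\m L$ is a Heyting algebra. Thus
\cite[Corollary~3.9]{GSTZ}, which treats a product and a meet together,
follows by applying the theorem to each operation.

\begin{remark}\label{rem:cuts}
The proof of (i)${}\Ra{}$(ii) in the 2017 version of~\cite{GSTZ} asserts that
the product of $\Low(\m P)$ extends that of $\m L$. This can fail. For
$\m P=\pair{\mathbb Q,\leq,+,0}$, the completion
$\m L=\mathbb R\cup\{\pm\infty\}$ satisfies (ii), but the sum of $\sqrt2$ and
$-\sqrt2$ in $\Low(\m P)$ is $\{q\mid q<0\}$, which is not in $L$.
Equation~\eqref{eq:agree} uses only products of elements of $P$.
\end{remark}

\section{The finite embeddability property}\label{s:fep}

A class $\mathcal K$ of algebras has the \emph{finite embeddability property}
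if, for every $\m A\in\mathcal K$ and every finite $B\subseteq A$, there is an
injection of $B$ into a finite member of $\mathcal K$ that preserves each
basic operation whenever its arguments and its value lie in $B$. In proving
this we are free to enlarge $B$ by finitely many elements.

Subsection~\ref{ss:higman} proves the form of Higman's theorem that we need.
Subsection~\ref{ss:quotient} constructs the finite algebra, and
Subsection~\ref{ss:fep} draws the conclusions.

\subsection{Higman's theorem}\label{ss:higman}

The next lemma is due to Higman~\cite{Hig52}, and the proof is the minimal bad
sequence argument of Nash-Williams~\cite{NW63}. Pairs are ordered
componentwise.

\begin{lemma}\label{lem:higman}
Let $T$ be a partially ordered set with finitely many order-preserving binary
operations $*$, each satisfying $s*t\leq s$ and $s*t\leq t$. If $T$ is
finitely generated under these operations, then every $R\subseteq T\times T$
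has a finite subset $R^0$ such that each member of $R$ lies below a member of
$R^0$.
\end{lemma}

\begin{proof}
Call an infinite sequence $t_0,t_1,\dots$ \emph{bad} if $t_j\nleq t_i$
whenever $i<j$, and \emph{descending} if $t_0\geq t_1\geq\cdots$. Suppose that
$S\subseteq T$ contains no bad sequence. In any sequence from $S$, only
finitely many positions have no later term below or equal to their own, since
otherwise those terms would form a bad sequence. Beyond these positions we can
choose a descending subsequence. Doing this once for each coordinate, we see
that
\begin{equation}\label{eq:desc}
\text{every sequence in $S\times S$ has a descending subsequence.}
\end{equation}
If some $R$ had no suitable $R^0$, we could choose an infinite sequence in
$R$ with no term below or equal to an earlier one, so~\eqref{eq:desc} would
fail for $S=T$. It therefore suffices to show that $T$ contains no bad
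sequence.

Assume otherwise. The \emph{size} of an element is the least number of
operations needed to build it from a fixed finite generating set. Choose $t_n$
recursively to have least size among the elements that follow
$t_0,\dots,t_{n-1}$ in some bad sequence. Then $(t_n)$ is bad, so its terms
are distinct and only finitely many are generators. Write each of the others
as $t_n=r_n*_ns_n$ with $r_n,s_n$ of smaller size, and let $S$ be the set of
all these $r_n$ and $s_n$.

Suppose that $S$ contains a bad sequence $(w_k)$, say
$w_k\in\{r_{n_k},s_{n_k}\}$. After deleting an initial segment we may assume
that $m=n_0$ is the least of the $n_k$. Then
$t_0,\dots,t_{m-1},w_0,w_1,\dots$ is bad, because $w_k\leq t_i$ with $i<m$
would give $t_{n_k}\leq t_i$ with $i<n_k$. This contradicts the choice of
$t_m$. So~\eqref{eq:desc} holds for $S$, and the pairs $(r_n,s_n)$ have a
descending subsequence. Two of its indices $i<j$ carry the same operation, and
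then $t_j\leq t_i$, a contradiction.
\end{proof}

\subsection{A finite quotient}\label{ss:quotient}

Fix an integral residuated lattice $\m A$ and a finite set $B\subseteq A$
containing $\ut$. Let $\Omega$ be $\{\cdot\}$ or $\{\cdot,\land\}$, the second
choice being allowed only if $\m A$ is distributive. Each $*\in\Omega$
distributes over binary joins in both arguments and has the top element $\ut$
as its identity. Hence it preserves order and satisfies $x*y\leq x$ and
$x*y\leq y$.

Let $P$ be the closure of $B$ under $\Omega$, and let $M$ be the set of
nonempty finite joins of elements of $P$. By distributivity, $M$ is the
universe of a subalgebra $\m M$ of $\pair{A,\lor,\Omega,\ut}$. Let $U$ be the
monoid of maps $A\to A$ generated under composition by
\[
x\mapsto p*x\quad\text{and}\quad x\mapsto x*p\qquad(p\in P,\ *\in\Omega).
\]
Every $u\in U$ preserves binary joins, and hence order. For $x,y\in M$, write
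$x\equiv y$ if
\[
u(x)\leq b\quad\Lra\quad u(y)\leq b\qquad\text{for all }u\in U
\text{ and }b\in B.
\]
We denote the class of $x$ under this equivalence relation by $[x]$.

\begin{lemma}\label{lem:congruence}
The relation $\equiv$ is a congruence of $\m M$, and the join-semilattice
order of $\m C=\m M/{\equiv}$ satisfies
\begin{equation}\label{eq:reflect}
[x]\leq[b]\quad\Lra\quad x\leq b\qquad(x\in M,\ b\in B).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\equiv y$ and $z\in M$. Since $u(x\lor z)\leq b$ means that $u(x)\leq b$
and $u(z)\leq b$, we have $x\lor z\equiv y\lor z$. Since $U$ is closed under
composition, $p*x\equiv p*y$ for $p\in P$ and $*\in\Omega$. Writing
$z=p_1\lor\dots\lor p_n$ with $p_i\in P$, we obtain
$z*x=\bigvee_i(p_i*x)\equiv\bigvee_i(p_i*y)=z*y$. Symmetrically,
$x*z\equiv y*z$.

If $[x]\leq[b]$, then $x\lor b\equiv b$, and taking $u$ to be the identity
gives $x\lor b\leq b$. The converse is clear.
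\end{proof}

\begin{lemma}\label{lem:finite}
$\m C$ is finite.
\end{lemma}

\begin{proof}
Order the maps $A\to A$ pointwise, and let $\Omega$ act on them pointwise.
Let $T$ be the set generated under $\Omega$ by the identity map and the
constant maps with values in $B$. Then $T$ satisfies the hypotheses of
Lemma~\ref{lem:higman}. It contains $P$, viewed as a set of constant maps, and
hence it contains $U$. Apply that lemma to the sets
\[
R_b=\{(u,p)\in U\times P\mid u(p)\leq b\}\qquad(b\in B),
\]
and let $Q$ be the finite set of all second coordinates of members of the sets
$R_b^0$.

Suppose that $p,q\in P$ lie below the same elements of $Q$. If $u(p)\leq b$,
then $(u,p)\leq(v,r)$ for some $(v,r)\in R_b^0$. Thus $q\leq r$ as well, and
\[
u(q)\leq u(r)\leq v(r)\leq b.
\]
By symmetry, $p\equiv q$. So $P$ meets at most $2^{|Q|}$ classes, and every
element of $\m C$ is a join of some of these.
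\end{proof}

\begin{lemma}\label{lem:embedding}
$\m C$ is an integral residuated lattice, and it is a Heyting residuated
lattice if $\land\in\Omega$. The map $b\mapsto[b]$ is injective on $B$ and
preserves $\ut,\lor,\land,\cdot,\ld,\rd$ whenever the arguments and the value
lie in $B$. If $\land\in\Omega$ and $\m A\in\HRL$, it also preserves $\to$ in
this sense.
\end{lemma}

\begin{proof}
As a quotient of $\m M$, the algebra $\m C$ is a monoid and a join-semilattice
with top element $[\ut]$, and each $*\in\Omega$ distributes over binary joins
and has identity $[\ut]$. For $s,t\in C$, each of the sets
\[
\{z\mid z\leq s\text{ and }z\leq t\},\qquad
\{z\mid s*z\leq t\},\qquad\{z\mid z*s\leq t\}
\]
contains $st$ and is closed under binary joins. Being finite, it has a
greatest element. So $\m C$ has meets, and each $*\in\Omega$ has residuals. If
$\land\in\Omega$, then $\m C$ is a quotient of the lattice
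$\pair{M,\land,\lor}$, so the operation induced by $\land$ is the meet of
$\m C$, and its residual is a Heyting implication.

The map $b\mapsto[b]$ is injective by~\eqref{eq:reflect}, and it preserves
$\ut$, $\lor$, and $\Omega$ because it is the restriction of a homomorphism.
Let $a,b\in B$. If $a\ld b\in B$, then~\eqref{eq:reflect} gives, for all
$x\in M$,
\[
[a][x]\leq[b]\quad\Lra\quad ax\leq b\quad\Lra\quad x\leq a\ld b
\quad\Lra\quad[x]\leq[a\ld b].
\]
Hence $[a]\ld[b]=[a\ld b]$. The same computation applies to $\rd$, and to
$\to$ with $\land$ in place of the product. Likewise, if $a\land b\in B$, then
$[x]$ lies below both $[a]$ and $[b]$ exactly when $x\leq a\land b$, that is,
when $[x]\leq[a\land b]$.
\end{proof}

\subsection{Heyting, distributive, and involutive residuated lattices}
\label{ss:fep}

It remains to choose $\Omega$ and $B$ for each variety.

\begin{theorem}\label{thm:hrl}
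$\HRL$ has the finite embeddability property.
\end{theorem}

\begin{proof}
The meet of $\m A\in\HRL$ is residuated, so $\m A$ is distributive. Given a
finite $B\subseteq A$, adjoin $\ut$ to it and apply Lemmas~\ref{lem:finite}
and~\ref{lem:embedding} with $\Omega=\{\cdot,\land\}$.
\end{proof}

If the signature also names a least element $0$, adjoin it to $B$; then $[0]$
is the least element of $\m C$.

\begin{corollary}\label{cor:dirl}
The varieties of distributive integral residuated lattices and of all integral
residuated lattices have the finite embeddability property.
\end{corollary}

\begin{proof}
Apply the same lemmas, with $\Omega=\{\cdot,\land\}$ for the first variety and
$\Omega=\{\cdot\}$ for the second. In the first case $\m C$ is a quotient of a
distributive lattice.
\end{proof}

\begin{theorem}\label{thm:inv}
The variety of involutive integral residuated lattices has the finite
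embeddability property.
\end{theorem}

\begin{proof}
Let $\m A$ belong to this variety, with distinguished element $d$. Enlarge the
finite set $B$ so that it contains $\ut$ and $d$ and is closed under the
involution $x\mapsto x'$. Take $\Omega=\{\cdot\}$, so that $U$ consists of the
maps $x\mapsto pxq$ with $p,q\in P$. By Lemmas~\ref{lem:finite}
and~\ref{lem:embedding}, we need only show that $[d]$ makes $\m C$ involutive.

Since $d$ is cyclic, $xz\leq d$ is equivalent to $zx\leq d$.
By~\eqref{eq:reflect} the same holds for $[d]$ in $\m C$. So $[d]$ is cyclic,
and
\[
[z]\leq[x]'\quad\Lra\quad xz\leq d\qquad(x,z\in M).
\]
For $p,q\in P$ and $b\in B$ we have $b=d\rd b'$ and $qb'p\in P$, and therefore
\[
pxq\leq b\quad\Lra\quad pxqb'\leq d\quad\Lra\quad x(qb'p)\leq d
\quad\Lra\quad[qb'p]\leq[x]'.
\]
Thus $[x]'$ determines $[x]$; that is, $c\mapsto c'$ is injective on $C$. This
map reverses order and satisfies $c\leq c''$, whence $c'''=c'$. Injectivity
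now gives $c''=c$.
\end{proof}

\begin{remark}
As $\m C$ is a homomorphic image of $\m M$, it satisfies every equation in
$\lor$, $\Omega$, and $\ut$ that holds in $\m A$. So each result of this
subsection passes at once to the subvarieties defined by such equations. This
includes the commutative involutive case \cite[Corollary~5.17]{GSTZ}; for
distributive subvarieties, compare~\cite{GJ17}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGS17} N.~Bezhanishvili, N.~Galatos, and L.~Spada,
\emph{Canonical formulas for $k$-potent commutative, integral, residuated
lattices}, Algebra Universalis \textbf{77} (2017), 321--343.

\bibitem{BvA02} W.~J. Blok and C.~J. van Alten,
\emph{The finite embeddability property for residuated lattices, pocrims and
BCK-algebras}, Algebra Universalis \textbf{48} (2002), 253--271.

\bibitem{BvA05} W.~J. Blok and C.~J. van Alten,
\emph{On the finite embeddability property for residuated ordered groupoids},
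Trans. Amer. Math. Soc. \textbf{357} (2005), 4141--4157.

\bibitem{Bus11} W.~Buszkowski,
\emph{Interpolation and FEP for logics of residuated algebras},
Log. J. IGPL \textbf{19} (2011), 437--454.

\bibitem{CG17} R.~Cardona and N.~Galatos,
\emph{The FEP for some varieties of fully distributive knotted residuated
lattices}, Algebra Universalis \textbf{78} (2017), 363--376.

\bibitem{EHR83} A.~Ehrenfeucht, D.~Haussler, and G.~Rozenberg,
\emph{On regularity of context-free languages},
Theoret. Comput. Sci. \textbf{27} (1983), 311--332.

\bibitem{GH13} N.~Galatos and R.~Hor\v{c}\'ik,
\emph{Cayley's and Holland's theorems for idempotent semirings and their
applications to residuated lattices},
Semigroup Forum \textbf{87} (2013), 569--589.

\bibitem{GJ17} N.~Galatos and P.~Jipsen,
\emph{Distributive residuated frames and generalized bunched implication
algebras}, Algebra Universalis \textbf{78} (2017), 303--336.

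\bibitem{GSTZ} J.~Gil-F\'erez, L.~Spada, C.~Tsinakis, and H.~Zhou,
\emph{Join-completions of ordered algebras}, arXiv:1708.04990 (2017).

\bibitem{Hig52} G.~Higman,
\emph{Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Hor22} R.~Hor\v{c}\'ik,
\emph{Finite embeddability property for residuated lattices via regular
languages}, Hiroakira Ono on Substructural Logics (N.~Galatos and K.~Terui,
eds.), Outstanding Contributions to Logic, vol.~23, Springer, Cham, 2022,
pp.~273--298.

\bibitem{MT46} J.~C.~C. McKinsey and A.~Tarski,
\emph{On closed elements in closure algebras},
Ann. of Math. (2) \textbf{47} (1946), 122--162.

\bibitem{NW63} C.~St.~J.~A. Nash-Williams,
\emph{On well-quasi-ordering finite trees},
Proc. Cambridge Philos. Soc. \textbf{59} (1963), 833--835.

\bibitem{Pol01} L.~Pol\'ak,
\emph{Syntactic semiring of a language}, Mathematical Foundations of Computer
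Science 2001, Lecture Notes in Comput. Sci., vol.~2136, Springer, 2001,
pp.~611--620.

\bibitem{Ros90} K.~I. Rosenthal,
\emph{Quantales and their applications}, Pitman Research Notes in Mathematics
Series, vol.~234, Longman, Harlow, 1990.

\end{thebibliography}

\end{document}
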